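# Finite-order inversion of adjunction and Bertini theorems in large characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishii and Reguera proved inversion of adjunction for Mather–Jacobian (MJ) minimal log discrepancies in every characteristic, using jets of all orders. We show that the sign of the minimal log discrepancy is determined by jets of bounded order when the characteristic is large. For varieties, both bounds depend only on the dimension. In this range we extend their Bertini theorem from threefolds to all dimensions. We also prove that MJ-canonical singularities are normal, and that MJ-canonical and MJ-log canonical singularities are open in families. Examples show that the Bertini theorem needs a restriction on the characteristic.

## 1. Introduction

A *variety* is a reduced, pure-dimensional scheme of finite type over an algebraically closed field $k$. A negative minimal log discrepancy is read as $-\infty$, and $\dim\emptyset=-\infty$.

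Let $X$ be a scheme of finite type over $k$, with jet schemes $\pi_m:X_m\to X$, and let $\mathfrak a\subset\mathcal O_X$ be an ideal. For $0\le r\le m+1$, let $X_{m,r}\subset X_m$ be the locus of jets along which $\mathfrak a$ vanishes to order at least $r$. Write $X_{m,r}(T)$ and $X_m(T)$ for the parts lying over a point or closed subset $T$.

For a variety $X$ of dimension $d$, a real number $\lambda\ge0$, and a point $\eta$ with closure $Z$, put
$$s_{m,r}(\eta)=(m+1)d-\lambda r-\dim Z-\dim X_{m,r}(\eta),\qquad s_m(\eta)=s_{m,0}(\eta).$$

### Known results

Let $X$ be closed of codimension $c\ge1$ in a smooth variety $A$. Let $\mathfrak a=\tilde{\mathfrak a}\mathcal O_X$ be nonzero on every component of $X$, and let $\eta\in X$ be a non-generic point. Ishii and Reguera [IR, Theorems 3.18 and 3.23] proved, in every characteristic,
$$\operatorname{mld}_{MJ}(\eta;X,\mathfrak a^\lambda)=\operatorname{mld}(\eta;A,\tilde{\mathfrak a}^\lambda I_X^c)=\inf_{m,r}s_{m,r}(\eta).\tag{1.1}$$
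In characteristic zero this is due to de Fernex–Docampo [dFD] and Ishii [I13].

The variety $X$ is *MJ-log canonical* (MJ-lc), respectively *MJ-canonical*, at $x$ if $\operatorname{mld}_{MJ}(\eta;X)\ge0$, respectively $\ge1$, for every non-generic $\eta$ specializing to $x$. For normal local complete intersections these are the usual log canonical and canonical conditions [IR, Remarks 2.5 and 2.7].

From (1.1), Ishii and Reguera deduced a Bertini theorem for MJ-canonical threefolds [IR, Corollary 4.11]. They asked whether the following characteristic-zero theorems [dFD, EIM, EI] hold in characteristic $p$:

- MJ-canonical singularities are normal and Cohen–Macaulay;
- $\operatorname{mld}_{MJ}$ is lower semicontinuous;
- the MJ-canonical and MJ-lc conditions are open;
- MJ-canonical singularities are stable under small deformations.

They also proposed the *finite determination conjecture* [IR, Conjecture 4.12]. It says that, at a closed point $x$, the inequalities $s_m(x)\ge\delta$ for $m$ up to a bound depending only on $d$ and $\delta$ imply $\operatorname{mld}_{MJ}(x;X)\ge\delta$. They proved it for $\delta=d-1$.

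To my knowledge, the best later results in positive characteristic are these.

- Ishii [I18] proved finite determination for non-degenerate hypersurfaces, and for surfaces when $p\neq2$. She showed that the conjecture implies openness, deformation stability and semicontinuity.
- Shibata [Sh] proved semicontinuity for pairs $(A,\mathfrak b^c)$ with $A$ smooth and $c<\operatorname{lct}(\mathfrak b)$. This excludes the pairs $(A,I_X^c)$ in (1.1).
- Sato–Takagi [ST] proved Bertini for canonical threefolds, and Sato [Sa] for log canonical threefolds when $p>3$.
- Schwede–Zhang [SZ] proved Bertini in all dimensions for $F$-pure and strongly $F$-regular singularities.

### New results

**Theorem A (finite-order inversion of adjunction).** Fix $d\ge1$ and $\lambda\ge0$. There are integers $N$ and $p_0$, depending only on $d$ and $\lambda$, with the following property. In the setting of (1.1), suppose that $\operatorname{char}k$ is zero or greater than $p_0$. Then the following are equivalent:

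- (a) $\operatorname{mld}_{MJ}(\eta;X,\mathfrak a^\lambda)\ge0$;
- (b) $\operatorname{mld}\big(\eta;A,(\tilde{\mathfrak a}+I_Z^N)^\lambda(I_X+I_Z^N)^c\big)\ge0$;
- (c) $s_{m,r}(\eta)\ge0$ for all $m<N$ and $0\le r\le m+1$.

The same equivalence holds with "$>0$" in place of "$\ge0$" throughout.

**Theorem B.** For every $d$ there is an integer $p_d$ such that the following hold for varieties of dimension at most $d$ in characteristic $p>p_d$.

1. If $X\subset\mathbb P^\nu$ is a locally closed MJ-canonical (respectively MJ-lc) variety of dimension at least two, then so is its general hyperplane section.
2. MJ-canonical varieties are normal.
3. The MJ-canonical and MJ-lc loci are open, also in families. Precisely, let $\mathcal X\to B$ be a finite type morphism of Noetherian schemes whose geometric fibres are varieties of one fixed dimension at most $d$. Assume that each residue characteristic of $B$ is zero or greater than $p_d$. Then the points of $\mathcal X$ at which the geometric fibre is MJ-canonical (respectively MJ-lc) form an open set.
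4. Finite determination holds for $\delta=0$ and $\delta=1$. It holds for all $\delta$ in dimension at most three. In dimension at most four, $x\mapsto\operatorname{mld}_{MJ}(x;X)$ is lower semicontinuous on closed points.

In particular, for $p>p_d$, Bertini's theorem holds for canonical and for log canonical normal local complete intersections of dimension $d$.

**Proposition C.** In every characteristic $p>0$, Bertini's theorem fails for canonical hypersurfaces in some dimension. For odd $p$ it fails in some dimension at most $2p-1$. Thus $p_d$ must grow at least linearly with $d$.

The bounds do not depend on the degrees of the equations of $X$, and no lifting to characteristic zero is assumed. So these results do not come from reducing a fixed variety modulo $p$. Nor do they reduce to the $F$-pure case. If $p>3$, $f(x,y,z)$ is a smooth supersingular cubic, and $M\ge p$ with $M\equiv1\pmod 3$, then $f+w^M=0$ is canonical but not $F$-pure.

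**Scope.** The constants $N$, $p_0$ and $p_d$ are not effective. I do not settle the Cohen–Macaulay question, finite determination for $2\le\delta\le d-2$, or semicontinuity in dimension at least five. No novelty is claimed in characteristic zero.

**Method.** We use ultraproduct limits of ideals, following de Fernex–Mustață [dFM]. In characteristic zero, such limits are combined with the $\mathfrak m$-adic semicontinuity theorem of Kollár [Ko08] and de Fernex–Ein–Mustață [dFEM], whose proofs depend on vanishing theorems. We replace that theorem by a characteristic-free subadditivity inequality (Lemma 3.1), proved by letting two points on a line collide. The inequality is a jet-theoretic analogue of convexity statements of Xu–Zhuang [XZ]. The second ingredient is a Bertini theorem for a single jet scheme (Proposition 4.1).

## 2. Quoted results

**(F1)** Let $A$ be smooth, let the $\mathfrak b_j$ be nonzero ideals, and let $c_j\ge0$. Then [IR, Theorem 3.18 and Remark 3.19]
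$$\operatorname{mld}\Big(\eta;A,\prod\mathfrak b_j^{c_j}\Big)=\inf_{r_j\ge0}\Big\{\operatorname{codim}\Big(\pi_\infty^{-1}(\eta)\cap\bigcap_j\operatorname{Cont}^{\ge r_j}(\mathfrak b_j)\Big)-\sum_j c_jr_j\Big\}.$$

This gives the last expression in (1.1). Indeed, take $\mathfrak b_1=I_X\subset\mathfrak b_2=\tilde{\mathfrak a}$. A term with $r_2>r_1$ is at least the term indexed by $(r_2,r_2)$. The term $(0,0)$ is at least the term $(1,0)$. The term $(m+1,r)$ with $r\le m+1$ equals $s_{m,r}(\eta)$.

**(F2)** For a prime divisor $E$ over a smooth variety, the maximal divisorial set of $\operatorname{ord}_E$ has codimension $k_E+1$ [IR, Theorem 3.13]. Its arcs have order at least $\operatorname{ord}_E\mathfrak b$ along every ideal $\mathfrak b$.

**(F3)** For a finite type morphism $f$, the local fibre dimension $y\mapsto\dim_y f^{-1}(f(y))$ is upper semicontinuous [EGA, 13.1.3]. Here $\dim_y$ is the largest dimension of an irreducible component through $y$.

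**(F4)** Let $S$ be a finitely generated $\mathbb Z$-domain of characteristic zero, let $\mathfrak d\subset S[x_1,\dots,x_n]$ be an ideal, and let $\rho>0$ be rational. Suppose that $(\mathbb A^n,\mathfrak d^\rho)$ is klt on the geometric generic fibre. Then its test ideal is trivial over all closed points of a dense open subset of $\operatorname{Spec}S$ [HY, Theorem 6.8]. By the description of test ideals in [BMS], over such a point of characteristic $p$ we have
$$\mathfrak d^{\lceil\rho q\rceil}\not\subset(x_1^q,\dots,x_n^q)$$
for all large powers $q$ of $p$.

We also use the scaling $\gamma(t)\mapsto\gamma(at)$ of jets. It preserves every irreducible component of the jet loci considered below. Letting $a$ tend to $0$ shows that such a component contains the constant jet at the base point of each of its members.

## 3. Uniform determinacy at a closed point

Let $K$ be algebraically closed, let $R=K[[x_1,\dots,x_n]]$ with $n\ge1$, and let $\mathfrak m$ be its maximal ideal. Let $\mathbf a=(\mathfrak a_1,\dots,\mathfrak a_u)$ be a tuple of ideals contained in $\mathfrak m$.

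For $\mathbf r\in\mathbb Z_{\ge0}^u$, $\ell\ge1$ and $D\ge\max(\ell,r_1,\dots,r_u)$, define
$$C_D(\mathbf r,\ell)=\{\gamma\in(K[t]/t^D)^n:\ t^\ell\mid\gamma,\ \text{ and }t^{r_j}\mid f(\gamma)\text{ for all }j\text{ and all }f\in\mathfrak a_j\}.$$
Let $\kappa(\mathbf r,\ell)=\kappa_{\mathbf a}(\mathbf r,\ell)$ be its codimension in $\mathbb A^{nD}$. This is independent of $D$ and nondecreasing in $\ell$. By scaling, every component of $C_D(\mathbf r,\ell)$ contains $0$.

Write $\mathbf a+\mathfrak m^M$ for the tuple $(\mathfrak a_j+\mathfrak m^M)_j$. Then
$$\kappa_{\mathbf a+\mathfrak m^M}(\mathbf r,\ell)\ge\kappa_{\mathbf a}(\mathbf r,\ell),\quad\text{with equality if }M\ell\ge\max_j r_j.\tag{3.1}$$

**Lemma 3.1 (subadditivity).** In every characteristic,
$$\kappa(\mathbf r+\mathbf r',\ell+\ell')\le\kappa(\mathbf r,\ell)+\kappa(\mathbf r',\ell').$$

*Proof.* By (3.1) we may assume that each $\mathfrak a_j$ is generated by polynomials. Fix such generators and a large $D$. Let $P$ be the affine space of $n$-tuples of polynomials in $t$ of degree less than $2D$. Let $V\subset P\times\mathbb A^1$ consist of the pairs $(\gamma,\varepsilon)$ such that
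$$t^\ell(t-\varepsilon)^{\ell'}\mid\gamma,\qquad t^{r_j}(t-\varepsilon)^{r'_j}\mid f(\gamma)$$
for every $j$ and every chosen generator $f$ of $\mathfrak a_j$. Divisibility by a monic polynomial is a closed condition, so $V$ is closed. It contains $\{0\}\times\mathbb A^1$.

For $\varepsilon\ne0$, the Chinese remainder theorem gives
$$V_\varepsilon\cong C_D(\mathbf r,\ell)\times C_D(\mathbf r',\ell'),$$
with $0$ corresponding to $(0,0)$. Every component of the product contains this point. Hence
$$\dim_0V_\varepsilon=2nD-\kappa(\mathbf r,\ell)-\kappa(\mathbf r',\ell').$$
The special fibre is $V_0=C_{2D}(\mathbf r+\mathbf r',\ell+\ell')$. Now apply (F3) along $\{0\}\times\mathbb A^1$. ∎

Fix $\mathbf c\in\mathbb R_{>0}^u$. For $\theta\ge0$, say that $\mathbf a$ *satisfies* $L(\theta)$ if
$$\kappa(\mathbf r,\ell)\ge\mathbf c\cdot\mathbf r+\theta\ell\quad\text{for all }\mathbf r\text{ and }\ell.$$
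For nonzero ideals generated by polynomials, (F1) gives
$$L(\theta)\iff\operatorname{mld}(0;\mathbb A^n,\mathbf a^{\mathbf c}\mathfrak m^\theta)\ge0.\tag{3.2}$$

**Lemma 3.2.** Suppose that $\operatorname{char}K=0$ and that $\mathbf a$ satisfies $L(0)$. Then the infimum
$$\theta=\inf_{\mathbf r,\ell}\frac{\kappa(\mathbf r,\ell)-\mathbf c\cdot\mathbf r}{\ell}$$
is attained.

*Proof.* Condition $L(0)$ forces every $\mathfrak a_j$ to be nonzero.

We use the standard identification of divisors over $\operatorname{Spec}R$ centred at $\mathfrak m$ with divisors over $\mathbb A^n$ centred at $0$ (compare [dFEM]). Such divisors are obtained by repeatedly blowing up their centres. These blow-ups commute with completion, and the log discrepancies agree.

For such a divisor $E$, apply (F2) to $\mathbf a+\mathfrak m^M$ with $M$ large. This gives
$$k_E+1\ \ge\ \kappa(\operatorname{ord}_E\mathbf a,\operatorname{ord}_E\mathfrak m)\ \ge\ \mathbf c\cdot\operatorname{ord}_E\mathbf a+\theta\operatorname{ord}_E\mathfrak m.$$
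So $(\operatorname{Spec}R,\mathbf a^{\mathbf c}\mathfrak m^\theta)$ has nonnegative minimal log discrepancy at $\mathfrak m$, and is therefore log canonical. If the two outer terms are equal for some $E$, the infimum is attained.

Otherwise, take a log resolution of $\mathfrak m\prod\mathfrak a_j$, which exists by [Te]. Its finitely many divisors over $\mathfrak m$ have positive log discrepancy for the pair. Hence $\mathbf a^{\mathbf c}\mathfrak m^{\theta'}$ is log canonical for some $\theta'>\theta$. The same then holds for $(\mathbf a+\mathfrak m^M)^{\mathbf c}\mathfrak m^{\theta'}$, for every $M$. By (3.2) and (3.1), $\mathbf a$ satisfies $L(\theta')$. This contradicts the definition of $\theta$. ∎

### Limits of ideals

Let $(K_i,\mathbf a_i)$ be a sequence with $n$ and $u$ fixed, where $\operatorname{char}K_i$ is zero or greater than $i$. Fix a nonprincipal ultrafilter; "almost all $i$" refers to it. The ultraproduct $K$ of the $K_i$ is algebraically closed of characteristic zero.

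For each $M$, the ultraproduct of the subspaces $(\mathfrak a_{i,j}+\mathfrak m^M)/\mathfrak m^M$ is an ideal of $K[x]/\mathfrak m^M$. These ideals surject onto one another as $M$ decreases, so they are the truncations of an ideal $\mathfrak a_j\subset K[[x]]$. We call $\mathbf a=(\mathfrak a_j)_j$ the *limit* of the sequence.

Fix $M$, and put $\mathbf b=\mathbf a+\mathfrak m^M$ and $\mathbf b_i=\mathbf a_i+\mathfrak m^M$. Generate each ideal of $\mathbf b$ by the monomials of degree $M$ and a polynomial basis modulo $\mathfrak m^M$. Let $S\subset K$ be any finitely generated subring containing the coefficients of these generators.

Since $S$ is finitely presented, its inclusion in $K$ is induced by homomorphisms $\varphi_i:S\to K_i$, defined for almost all $i$. For almost all $i$, the map $\varphi_i$ specializes $\mathbf b$ to $\mathbf b_i$. A fixed nonzero element of $S$ has nonzero image for almost all $i$. This gives the following principle.

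> **Transfer.** A property that holds for the geometric fibres of $\mathbf b$ over a dense open subset of $\operatorname{Spec}S$ holds for $\mathbf b_i$ for almost all $i$.

In particular, generic constancy of fibre dimension and (3.1) show that, for each fixed $(\mathbf r,\ell)$,
$$\kappa_{\mathbf a_i}(\mathbf r,\ell)=\kappa_{\mathbf a}(\mathbf r,\ell)\quad\text{for almost all }i.\tag{3.3}$$

**Theorem 3.3.** Given $n$ and $\mathbf c$, there are $N$, $p_0$ and $\theta_0>0$ such that the following hold for every $\mathbf a$, whenever $\operatorname{char}K$ is zero or greater than $p_0$.

1. If $\kappa(\mathbf r,1)\ge\mathbf c\cdot\mathbf r$ whenever $\max r_j\le N$, then $\mathbf a$ satisfies $L(0)$.
2. If $\kappa(\mathbf r,1)>\mathbf c\cdot\mathbf r$ whenever $\max r_j\le N$, then $\mathbf a$ satisfies $L(\theta_0)$.

*Proof.* Suppose that one of the two assertions fails for every choice of constants. Choose a counterexample $(K_i,\mathbf a_i)$ to it for $N=p_0=i$ and $\theta_0=1/i$. Let $\mathbf a$ be the limit.

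By (3.3), we have $\kappa_{\mathbf a}(\mathbf r,\ell)\ge\kappa_{\mathbf a}(\mathbf r,1)\ge\mathbf c\cdot\mathbf r$ for all $\mathbf r$ and $\ell$. In case (2) the last inequality is strict. By Lemma 3.2 there are $\theta\ge0$ and $(\mathbf r_0,\ell_0)$ such that $\mathbf a$ satisfies $L(\theta)$ and
$$\kappa_{\mathbf a}(\mathbf r_0,\ell_0)=\mathbf c\cdot\mathbf r_0+\theta\ell_0.\tag{3.4}$$
In case (2) we have $\theta>0$. By (3.3), equality (3.4) also holds for $\mathbf a_i$, for almost all $i$.

Choose $M$ with $M\ell_0>\max_j r_{0,j}$. The tuple $\mathbf b=\mathbf a+\mathfrak m^M$ satisfies $L(\theta)$, so $(\mathbb A^n_K,\mathbf b^{\mathbf c}\mathfrak m^\theta)$ is log canonical. A log resolution of this pair spreads out, with the same numerical data, over a dense open subset of a suitable $\operatorname{Spec}S$. Log canonicity can be checked on a log resolution in any characteristic [Ko13, §2.1]. By transfer and (3.2), $\mathbf b_i$ satisfies $L(\theta)$ for almost all $i$.

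Fix an $i$ for which this and (3.4) both hold. Let $(\mathbf r,\ell)$ be arbitrary. For a large integer $v$ we have
$$M(\ell+v\ell_0)\ge\max_j(r_j+vr_{0,j}).$$
Then (3.1) and Lemma 3.1 give
$$
\begin{aligned}
\mathbf c\cdot(\mathbf r+v\mathbf r_0)+\theta(\ell+v\ell_0)
&\le\kappa_{\mathbf b_i}(\mathbf r+v\mathbf r_0,\ell+v\ell_0)\\
&=\kappa_{\mathbf a_i}(\mathbf r+v\mathbf r_0,\ell+v\ell_0)\\
&\le\kappa_{\mathbf a_i}(\mathbf r,\ell)+v(\mathbf c\cdot\mathbf r_0+\theta\ell_0).
\end{aligned}
$$
The terms containing $v$ cancel. So $\mathbf a_i$ satisfies $L(\theta)$ for almost all $i$. This contradicts the choice of $\mathbf a_i$, where in case (2) we take $i>1/\theta$. ∎

The proof of normality will use the following Frobenius version. As usual, $J^{[q]}$ is the ideal generated by the $q$-th powers of the elements of $J$.

**Lemma 3.4.** Fix $n$, real numbers $c,\theta>0$, and rational numbers $0<\alpha<c$ and $0<\beta<\theta$. There is $p_1$ with the following property. If $\operatorname{char}K=p>p_1$ and a single ideal $\mathfrak a$ satisfies $L(\theta)$ with exponent $c$, then
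$$\mathfrak a^{\lceil\alpha q\rceil}\mathfrak m^{\lceil\beta q\rceil}\not\subset\mathfrak m^{[q]}$$
for all large powers $q$ of $p$.

*Proof.* Otherwise, take counterexamples $\mathfrak a_i$ in characteristics greater than $i$. Their limit $\mathfrak a$ satisfies $L(\theta)$ by (3.3).

Choose a rational $\alpha'\in(\alpha,c)$ and an integer $M>n/(\alpha'-\alpha)$. Put $\mathfrak b=\mathfrak a+\mathfrak m^M$. By (3.1) and (3.2), $\mathfrak b^c\mathfrak m^\theta$ is log canonical on $\mathbb A^n_K$. Hence $\mathfrak b^{\alpha'}\mathfrak m^\beta$ is klt.

Apply (F4) to $\mathfrak d=\mathfrak b^{w\alpha'}\mathfrak m^{w\beta}$ and $\rho=1/w$, where $w$ is a common denominator of $\alpha'$ and $\beta$. For a given $q$, the non-containment in (F4) says that some coefficient is nonzero. It therefore passes from a closed point to every point of the same characteristic specializing to it. So it holds, for large $q$, at every point of positive characteristic in the open set of (F4). By transfer, for almost all $i$ and all large $q$,
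$$(\mathfrak a_i+\mathfrak m^M)^{\lceil\alpha'q\rceil}\mathfrak m^{\lceil\beta q\rceil}\not\subset\mathfrak m^{[q]}.$$

Expanding the power, we find $j$ with
$$\mathfrak a_i^{\lceil\alpha'q\rceil-j}\mathfrak m^{Mj+\lceil\beta q\rceil}\not\subset\mathfrak m^{[q]}.$$
This forces $Mj<nq$, so $\lceil\alpha'q\rceil-j\ge\lceil\alpha q\rceil$. Thus $\mathfrak a_i$ is not a counterexample. ∎

## 4. A Bertini theorem for one jet scheme

**Proposition 4.1.** Fix $n$ and $m$, and put $\rho=nm+\binom{n+m}{n}$. Suppose that $\operatorname{char}k$ is zero or greater than $(m+1)^\rho$. Let $X\subset\mathbb P^\nu$ be a locally closed subscheme of embedding dimension at most $n$ at every closed point. Let $Z\subset X$ be closed, let $\mathfrak a\subset\mathcal O_X$ be an ideal, and let $0\le r\le m+1$. Then a general hyperplane $H$ satisfies
$$\dim(X\cap H)_{m,r}(Z\cap H)\le\dim X_{m,r}(Z)-(m+1).$$

*Proof.* Working on the standard charts, we may assume $X\subset\mathbb A^\nu$. Let $P$ be the space of affine-linear functions on $\mathbb A^\nu$. Put $C=X_{m,r}(Z)$ and
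$$\mathcal J=\{(\gamma,h)\in C\times P:\ h(\gamma)\equiv0\bmod t^{m+1}\}.$$
The fibre of $\mathcal J$ over $h$ is the jet locus on the left side of the proposition. So it suffices to prove
$$\dim C\ge\dim V-\dim P+m+1\tag{4.1}$$
for each reduced irreducible component $V$ of $\mathcal J$ that dominates $P$. Let $Y\subset X$ be the closure of the image of $V$, and put $K=k(Y)$.

*Step 1: the extension $k(V)/K$ is separable.* The generic point of $Y$ gives a $K$-rational point of $X_K$ of embedding dimension at most $n$. The fibre of $C$ over it is a closed subscheme of $\mathbb A_K^{nm}$ defined by equations of degree at most $m$.

The condition $h(\gamma)\equiv0$ adds equations of degree at most $m+1$. These involve $h$ only through its Taylor expansion to order $m$, which depends linearly on $h$ and lies in a space of dimension at most $\binom{n+m}{n}$.

Hence the fibre of $\mathcal J$ over the generic point of $Y$ is a product of an affine space and a subscheme $\mathcal J'\subset\mathbb A_K^{\rho'}$. Here $\rho'\le\rho$, and $\mathcal J'$ is defined by equations of degree at most $m+1$. The field $k(V)$ is purely transcendental over the function field of a reduced component $V'$ of $\mathcal J'$.

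We claim that $V'$ has degree at most $(m+1)^\rho$ over $K$. Start with $\mathbb A_K^{\rho'}$. As long as the current integral subscheme differs from $V'$, cut it by an equation of $\mathcal J'$ not vanishing on it, and keep a reduced component containing $V'$. There are at most $\rho$ steps. By Bézout's theorem, each step multiplies the degree by at most $m+1$. This proves the claim.

Since $K$ is infinite, a general linear projection makes $K(V')$ an extension of degree at most $(m+1)^\rho$ of a purely transcendental extension of $K$. By the assumption on the characteristic, this extension is separable.

*Step 2: a transverse deformation.* By Step 1 there is a dense open $V^\circ\subset V$ that maps smoothly to $Y_{\rm reg}$.

Consider the functions $h\in P$ such that $h(y)=0$ and $dh|_{T_yY}=0$ for some $y\in Y_{\rm reg}$. For fixed $y$ these are $\dim Y+1$ independent linear conditions. So these functions form a set of dimension less than $\dim P$. Choose $h_0$ outside this set and in the image of $V^\circ$.

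Let $W$ be a reduced component of the fibre $V^\circ_{h_0}$. Its dimension $w$ is at least $\dim V-\dim P$. Choose a smooth closed point $v=(\gamma_0,h_0)$ of $W$.

The function $\tau(\gamma,h)=h_0(\gamma(0))$ on $V^\circ$ vanishes on $W$. Its differential at $v$ is nonzero, by the choice of $h_0$ and the smoothness of $V^\circ\to Y_{\rm reg}$. We can therefore choose formal coordinates $\tau,y_1,\dots,y_b,u_1,\dots,u_w$ on $V$ at $v$ such that $W=\{\tau=y_1=\dots=y_b=0\}$.

Restrict the universal jet to $\{y_1=\dots=y_b=0\}$. This gives
$$\Gamma(\tau,u,t)\in X\big(k[[\tau,u]][t]/t^{m+1}\big),$$
satisfying the contact conditions that define $C$. The element $h_0(\Gamma)$ vanishes modulo $\tau$, and it equals $\tau$ modulo $t$. Therefore
$$h_0(\Gamma)=\tau\cdot(\text{unit}).\tag{4.2}$$

*Step 3: replace $\tau$ by a jet.* Put $B=k[[\tau_0,\dots,\tau_m,u_1,\dots,u_w]]$, and substitute $\tau=\sum_{j=0}^m\tau_jt^j$ in $\Gamma$. The substitution fixes $t$, so it preserves the contact conditions. It defines a morphism $\Phi:\operatorname{Spec}B\to C$ taking the closed point to $\gamma_0$.

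Since $h_0(\gamma_0)=0$, the ideal $\mathfrak m_{\gamma_0}B$ contains all the $t$-coefficients of $h_0(\Phi)$. By (4.2), it contains $\tau_0,\dots,\tau_m$. Modulo these elements, $\Phi$ is the completion at $v$ of the immersion $W\to C$. Hence $\mathfrak m_{\gamma_0}B$ is the maximal ideal of $B$. It follows that
$$\dim C\ge\dim B=w+m+1,$$
which proves (4.1). ∎

## 5. Proof of Theorem A

Choose $N\ge6$, $p_0$ and $\theta_0$ so that Theorem 3.3 holds for all $n\le2d$, with $\mathbf c=(d)$ and, if $\lambda>0$, with $\mathbf c=(d,\lambda)$. Enlarge $p_0$ so that Proposition 4.1 applies for $n=2d$ and all $m<N$. We treat the weak and strict inequalities together.

Enlarging ideals does not decrease minimal log discrepancies. So (1.1) gives (a) ⇒ (b).

If $m<N$, then $I_Z^N$ vanishes on every $m$-jet based in $Z$. Hence $s_{m,r}(\eta)$ is one of the terms of formula (F1) for the pair in (b). This gives (b) ⇒ (c).

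Now assume (c), and put $e=\dim Z$. If $\lambda=0$, or if $\mathfrak a$ is the unit ideal at $\eta$, only the terms with $r=0$ matter. In that case omit $\mathfrak a$ and take $r=0$ in what follows. Otherwise $\mathfrak a\subset I_Z$.

The inequality $s_1(\eta)\ge0$ shows that $\Omega_X\otimes k(\eta)$ has dimension at most $2d$. The numbers $s_{m,r}(\eta)$ do not depend on the embedding. After shrinking $X$ around $\eta$, we may therefore assume that:

- $X$ is closed in a smooth affine variety $A'$ of dimension $2d$, with ideal $I$;
- $Z$ is smooth;
- $\dim X_{m,r}(Z)=e+\dim X_{m,r}(\eta)$ for all $m<N$ and all $r$.

Embed $A'$ in an affine space and cut by $e$ successive general hyperplanes $h_1=0,\dots,h_e=0$. Their intersection meets $Z$ transversally in a nonempty finite set. Let $z$ be one of its points, and let $X'=X\cap\{h_1=\dots=h_e=0\}$. Put
$$s'_{m,r}=(m+1)(d-e)-\lambda r-\dim X'_{m,r}(z).$$

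For $m<N$, applying Proposition 4.1 $e$ times gives $\dim X'_{m,r}(z)\le\dim X_{m,r}(\eta)-em$. That is,
$$s'_{m,r}\ge s_{m,r}(\eta)\qquad(m<N).\tag{5.1}$$

For every $m$, we have in the other direction
$$\dim X_{m,r}(\eta)\le\dim X_{m,r}(z)\le\dim X'_{m,r}(z)+em.\tag{5.2}$$
Indeed, all components of these fibres contain the constant jet. The first inequality is then (F3) along the section of constant jets. The second is Krull's height theorem, because $X'_{m,r}(z)$ is cut out in $X_{m,r}(z)$ by $em$ equations vanishing at the constant jet. Thus
$$s_{m,r}(\eta)\ge s'_{m,r}\qquad\text{for all }m.\tag{5.3}$$

The ring $R=\widehat{\mathcal O}_{A',z}/(h_1,\dots,h_e)$ is a power series ring in $2d-e$ variables, with maximal ideal $I_ZR$. Let $\mathfrak a_1=IR$, and let $\mathfrak a_2\supset\mathfrak a_1$ be the preimage of $\mathfrak a\widehat{\mathcal O}_{X',z}$. For $r\le m+1$, the definitions give
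$$\kappa((m+1,r),1)-d(m+1)-\lambda r=s'_{m,r}.$$
The other indices impose no further conditions. If $r_2>r_1$, then $\kappa((r_1,r_2),1)=\kappa((r_2,r_2),1)$. Also $\kappa((0,0),1)=2d-e>0$.

So (c) and (5.1) give the hypothesis of Theorem 3.3. We conclude that all $s'_{m,r}$ are at least $0$, and in the strict case at least $\theta_0$. Then (5.3) and (1.1) give (a). ∎

We record one consequence of the proof, for $\lambda=0$:
$$\operatorname{mld}_{MJ}(\eta;X)\ge1\quad\Longrightarrow\quad IR\text{ satisfies }L(\theta_0)\text{ with exponent }d.\tag{5.4}$$

## 6. Proof of Theorem B

Take $\lambda=0$, and choose the constants of Section 5 so that they work in all dimensions up to $d$. It suffices to treat varieties of dimension exactly $d$ and then take the maximum of finitely many bounds. The numbers $s_m(\eta)$ are integers, so $s_m(\eta)>0$ means $s_m(\eta)\ge1$.

Let $\sigma_m:X\to X_m$ be the section of constant jets.

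**Lemma 6.1.** Let $X$ be a variety of dimension $d$, in characteristic zero or greater than $p_0$, and let $x\in X$.

1. $X$ is MJ-lc at $x$ if and only if $\dim_{\sigma_m(x)}X_m\le(m+1)d$ for all $m<N$.
2. $X$ is MJ-canonical at $x$ if and only if either $x$ is a smooth point, or $\dim_{\sigma_m(x)}X_m(\operatorname{Sing}X)<(m+1)d$ for all $m<N$.

*Proof.* Let $V\subset X_m$ be irreducible, closed and stable under scaling. Then $\pi_m(V)=\sigma_m^{-1}(V)$. So $\pi_m(V)$ is closed, and it contains $x$ exactly when $V$ contains $\sigma_m(x)$.

The number $(m+1)d-s_m(\eta)$ is the largest dimension of such a $V$ with $\pi_m(V)=\overline{\{\eta\}}$. Hence the dimension condition in (1) says that $s_m(\eta)\ge0$ for all $m<N$ and all $\eta$ specializing to $x$. The dimension condition in (2) says that $s_m(\eta)\ge1$ for all $m<N$ and all singular $\eta$ specializing to $x$.

At a smooth point $\eta$, every $s_m(\eta)$ equals the codimension of $\eta$. The lemma now follows from Theorem A. ∎

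### Part (1): Bertini

A general section $X\cap H$ is reduced of pure dimension $d-1$, is smooth away from $\operatorname{Sing}X$, and is normal if $X$ is normal. These are classical Bertini theorems, valid in every characteristic; see [Fl].

At closed points we have $s_1(x)\ge0$, so the embedding dimension of $X$ is at most $2d$. Apply Proposition 4.1 with $r=0$ for all $m<N$.

If $X$ is MJ-lc, taking $Z=X$ gives
$$\dim(X\cap H)_m\le(m+1)(d-1).$$
If $X$ is MJ-canonical, taking $Z=\operatorname{Sing}X$ gives
$$\dim(X\cap H)_m(\operatorname{Sing}(X\cap H))<(m+1)(d-1).$$
Lemma 6.1 in dimension $d-1$ finishes the proof. ∎

### Part (2): normality

Put $\mu=2d$. Choose rational numbers
$$0<\beta<\min(\theta_0,1),\qquad 0<\varepsilon<\beta/\mu^2,$$
and put $\alpha=d-\varepsilon$. Take $p_d\ge p_0$ so large that Lemma 3.4 applies to these numbers, with $c=d$ and $\theta=\theta_0$, for all $n\le2d$.

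Suppose that $X$ is MJ-canonical and not normal. Let $\eta$ be the generic point of a component $Z$ of the non-normal locus. With the notation of Section 5, let $(Q,\mathfrak n)$ be the regular local ring $\mathcal O_{A',\eta}$, and put $O=Q/I=\mathcal O_{X,\eta}$. The ring $O$ is reduced of positive dimension. We obtain a contradiction by a Frobenius argument in the style of tight closure theory.

*Step 1: a non-containment.* By (5.4) and Lemma 3.4, for large powers $q$ of $p$,
$$I^{\lceil\alpha q\rceil}I_Z^{\lceil\beta q\rceil}\not\subset I_Z^{[q]}.$$
This holds in $R$, and hence in $\mathcal O_{A',z}$. There $I_Z$ is generated by part of a regular system of parameters, so $I_Z^{[q]}$ is $I_Z$-primary. Therefore the non-containment persists in $Q$.

The ideal $\mathfrak n$ has a set of at most $\mu$ generators. Replacing them by general $k$-linear combinations, we may assume that they are nonzerodivisors on $O$. In a monomial of degree $\lceil\beta q\rceil$ in these generators, some exponent is at least $\beta q/\mu$.

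Fix $q$ so large that $b=\lceil\varepsilon q\rceil$ also satisfies $\mu b\le\beta q/\mu$. In particular $\mu b<q$. We obtain $g\in I^{\lceil\alpha q\rceil}$ and $h\in\mathfrak n$, a nonzerodivisor on $O$, with
$$gh^{\mu b}\notin\mathfrak n^{[q]}.\tag{6.1}$$

*Step 2: an integral equation of bounded degree.* Let $O'$ be the normalization of $O$. The module $O'/O$ is nonzero of finite length. Choose $y\in O'\setminus O$ with $\mathfrak ny\subset O$. Then
$$y\cdot\mathfrak nO\subset O\cap\mathfrak nO'=\mathfrak nO.$$
The ideal $\mathfrak nO$ contains a nonzerodivisor and is generated by at most $\mu$ elements. By the determinant trick, $y$ satisfies a monic equation of degree $\mu$ over $O$.

Let $a\in Q$ lift $hy$, and put $J=(h)+I$. Since $y\notin O$, we have $a\notin J$. Homogenizing the equation of $y$ gives a form $F(T,S)\in Q[T,S]$ of degree $\mu$, monic in $T$, with $F(a,h)\in I$.

*Step 3: the contradiction.* Divide $T^q$ by $F^b$ as polynomials in $T$. The remainder is homogeneous of degree $q$ and has $T$-degree less than $\mu b$. It is therefore divisible by $S^{q-\mu b}$. Substituting $(a,h)$ gives
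$$h^{\mu b}a^q\in(h^q)+I^b.$$
Multiplying by $g$, and using $\lceil\alpha q\rceil+b\ge dq$, we get
$$gh^{\mu b}a^q\in(h^q)+I^{dq}.$$

Frobenius is flat on $Q$, so the associated primes of $I^{[q]}$ are those of $I$. These are the minimal primes of $I$, and at each of them $I$ is generated by $d$ elements. Hence $I^{dq}\subset I^{[q]}$, and so $gh^{\mu b}a^q\in J^{[q]}$. Using flatness again,
$$gh^{\mu b}\in(J^{[q]}:a^q)=(J:a)^{[q]}\subset\mathfrak n^{[q]}.$$
This contradicts (6.1). ∎

### Part (3): openness in families

Let $\mathcal X_m$ be the relative jet scheme of $\mathcal X/B$, with its section $\sigma_m$ of constant jets. Its formation commutes with base change. Local dimensions are unchanged by extension of the ground field.

By (F3), the set of $x\in\mathcal X$ such that the fibre of $\mathcal X_m\to B$ has dimension greater than $(m+1)d$ at $\sigma_m(x)$ is closed. By Lemma 6.1(1), the non-MJ-lc locus is the union of these sets over $m<N$. So it is closed.

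Let $\Sigma\subset\mathcal X$ be the closed set where $\Omega_{\mathcal X/B}$ has fibre dimension greater than $d$. It restricts to the singular locus on each geometric fibre. Apply (F3) to $\pi_m^{-1}(\Sigma)\to B$ along $\sigma_m(\Sigma)$. By Lemma 6.1(2), the non-MJ-canonical locus is again a finite union of closed sets. ∎

### Part (4): finite determination and semicontinuity

The cases $\delta=0,1$ are contained in Theorem A. The case $\delta=d$ is immediate, because $s_1(x)\ge d$ forces $x$ to be smooth. For $\delta=d-1$ it suffices to check $m\le5$, by [IR, Remark 4.9]. These cases exhaust all integers $0\le\delta\le d$ when $d\le3$.

Now let $d\le4$. For any point $\eta$, put
$$\phi(\eta)=\inf_m\big((m+1)d-\dim X_m(\eta)\big).$$
At closed points, $\phi$ equals $\operatorname{mld}_{MJ}$. By (F3) and scaling, $\phi$ does not increase under specialization.

It suffices to show the following: every irreducible closed $Z$, with generic point $\eta$, has a dense open subset whose closed points $z$ satisfy $\phi(z)\ge\phi(\eta)$. Indeed, apply this to a component $Z$ of the closure of the set of closed points with $\phi\le\delta$. It gives $\phi(\eta)\le\delta$, and hence $\phi\le\delta$ on all of $Z$.

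Put $e=\dim Z$. The assertion is clear if $e=0$, if $e=d$, or if $\phi(\eta)=-\infty$. Otherwise put $\delta'=\operatorname{mld}_{MJ}(\eta;X)\ge0$, so that $\phi(\eta)=\delta'+e$.

Take a slice $(X',z)$ as in Section 5. It is a variety of dimension $d-e\le3$. By (5.1) and finite determination for $X'$, we have $s'_{m,0}\ge\delta'$ for all $m$. The second inequality of (5.2) then gives $\phi(z)\ge\delta'+e=\phi(\eta)$.

The finitely many conditions imposed on $(h_1,\dots,h_e)$ are constructible and hold on a dense set, hence on a dense open set. The incidence variety of tuples $(z,h_1,\dots,h_e)$ with $z\in Z$ and all $h_j(z)=0$ is irreducible and surjects onto $Z$. So the points $z$ obtained in this way include the closed points of a dense open subset of $Z$. ∎

## 7. Proof of Proposition C

Let $q\ge3$ be a power of $p$, and put $M=q(q+1)+1$. Consider the following variant of the standard regular but non-smooth Fermat hypersurfaces:
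$$X=\Big\{x_0^q+\sum_{i=1}^{q-1}z_ix_i^q+u^M=0\Big\}\subset\mathbb A^{2q}.$$
Its singular locus is $T=\{x_0=\dots=x_{q-1}=u=0\}$, which has codimension $q$ in $X$. So $X$ is normal.

The centre $T$ has codimension $q+1$ in $\mathbb A^{2q}$, and $X$ has multiplicity $q$ along it. By adjunction, blowing up $T$ is crepant. The strict transform is described as follows.

- In the $x_i$-chart with $i\ge1$ it is smooth, because the derivative of its equation with respect to $z_i$ is $1$.
- In the $u$-chart it has the original equation, with $M$ replaced by $M-q$.
- None of its points lies only in the $x_0$-chart.

After $q+1$ such blow-ups the exponent of $u$ is $1$, and the strict transform is smooth. Thus $X$ has a crepant resolution and is canonical.

A general linear subspace of codimension $q-1$ has equations
$$z_i=a_i+b_iu+\ell_i(x_0,\dots,x_{q-1})\qquad(1\le i\le q-1),$$
where the $\ell_i$ are linear forms. Put $w_1=x_0+\sum a_i^{1/q}x_i$ and $w_2=\sum b_i^{1/q}x_i$. These forms are linearly independent. The section $X'\subset\mathbb A^{q+1}$ is defined by
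$$w_1^q+uw_2^q+\sum_{i=1}^{q-1}\ell_i(x)x_i^q+u^M=0.$$

Complete $w_1,w_2$ to a basis $w_1,\dots,w_q$ of the linear forms in the $x_i$. Give $w_1$ and $w_2$ weight $q+1$, the other $w_j$ weight $q$, and $u$ weight $1$. Every term of the equation has weight at least $q(q+1)$. The sum of the weights is $q^2+3$. By (1.1), the corresponding monomial valuation gives
$$\operatorname{mld}_{MJ}(0;X')\le q^2+3-q(q+1)=3-q\le0.$$
So $X'$ is not canonical. For $q\ge4$ it is not even log canonical.

All the successive general sections from $X$ to $X'$ are normal hypersurfaces in affine spaces. At one of these steps, a canonical hypersurface of dimension at most $2q-1$ has a non-canonical general hyperplane section. Take $q=p$ for odd $p$, and $q=4$ for $p=2$.

In particular $p_{2p-1}\ge p$ for every odd prime $p$. By Bertrand's postulate, $p_d$ grows at least linearly. ∎
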